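\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{example}{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\A{{\mathbb A}}

\begin{document}
\title[Galois cohomology of unipotent groups by counting]{On the finiteness of Galois cohomology of unipotent groups over local fields: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nguyen Duy T\^an's criterion for a smooth unipotent group over a local field of positive characteristic to have finite Galois cohomology. Both directions, and the exclusion of disconnected groups, come from one computation of the index of a compact open subgroup.
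\end{abstract}
\maketitle

\section*{Introduction}
Let $k$ be a local field, $k_s$ a separable closure, and $\Gamma=\Gal(k_s/k)$. For a linear algebraic $k$-group $G$, write $\HH^1(k,G)=\HH^1(\Gamma,G(k_s))$. Two finiteness results for this set are classical (see \cite[Chapter III, \S4]{Se1}).

\begin{thm}[Borel--Serre, Tits]
The set $\HH^1(k,G)$ is finite if $k$ has characteristic $0$, and also if $G$ is connected and reductive.
\end{thm}

Unipotent groups in characteristic $p$ behave differently.

\begin{example}[{Oesterl\'e \cite[p.~45]{Oe}}]
Over $\F_q((t))$, in characteristic $p>2$, the subgroup $y^p=x+tx^p$ of $\G_a^2$ has infinitely many cohomology classes.
\end{example}

T\^an \cite[Theorem 10]{T1} determined exactly which unipotent groups have finite cohomology. They are the connected ones for which every factor in a canonical central series of the wound quotient is of \emph{Rosenlicht type}. This note gives a simpler proof of his theorem, restated below as Theorem~\ref{theorem:main}.

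The main difficulty is to decide when an additive polynomial $P\colon k^r\to k$ has finite cokernel. In \cite{T1}, which contains the only earlier proof of the full theorem known to us, $P$ is first put into a normal form due to van den Dries and Kuhlmann \cite{DK}. Finiteness is then derived from their optimal approximation theorem by valuation estimates and successive approximation. Infiniteness, and the case of finite groups, are two further results taken from Thang and T\^an \cite{TT}. We need none of these. We filter the cokernel by the order of the pole and compute the order of the graded pieces, which is eventually constant.

Section 1 carries out this count. Section 2 deduces the theorem, using the same series of subgroups as \cite{T1}. The compactness and lifting results that are quoted there are proved here in a few lines. We rely only on Tits's structure theory, in the form of statements (T1)--(T3) below, on the implicit function theorem, and on general facts of Galois cohomology from \cite{Se1}. The closing remarks say which steps come from earlier work.

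From now on $k=\F_q((t))$ has characteristic $p$, and $|t|=q^{-1}$; every local field of positive characteristic has this form. Algebraic groups and their subgroups are smooth, affine and defined over $k$, but may be disconnected. A unipotent group $G$ is \emph{split} if it is a successive extension of copies of $\G_a$, and \emph{wound} if all $k$-morphisms $\A^1\to G$ are constant. By the implicit function theorem \cite[Part II, Chapter III]{Se2}, a smooth homomorphism of algebraic groups is an open map on $k$-points.

A \emph{$p$-polynomial} $P\in k[T_1,\ldots,T_r]$ is a linear combination of monomials $T_i^{p^j}$. It is \emph{separable} if its linear part is non-zero, that is, if $P\colon\G_a^r\to\G_a$ is smooth. Its \emph{principal part} is the sum of its leading terms in the individual variables. Following \cite{Ro}, we call $P$ \emph{reduced} if its principal part has no zero in $k^r\setminus\{0\}$; every variable then occurs in $P$. We write $\im P=P(k^r)$.

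\section{Cokernels of additive polynomials over local fields}
Let $P$ be a reduced separable $p$-polynomial with principal part
\[F=c_1T_1^{d_1}+\cdots+c_rT_r^{d_r}.\]
The $d_i$ are powers of $p$, so they all divide $D:=\max_i d_i$. Put
\[s:=\sum_{i=1}^r D/d_i,\qquad \lambda(x_1,\ldots,x_r):=(t^{-D/d_1}x_1,\ldots,t^{-D/d_r}x_r).\]
The automorphism $\lambda$ of $k^r$ multiplies Haar measure by $q^s$, and
\begin{equation}
\label{eq:homogeneous}
F(\lambda x)=t^{-D}F(x).
\end{equation}

\begin{lemma}
\label{lemma:proper}
The map $P\colon k^r\to k$ is proper, and $|P(x)|=|F(x)|$ for all $x$ outside some compact set $K\subset k^r$.
\end{lemma}

\begin{proof}
Put $\|x\|=\max_i|x_i|^{d_i}$, so that $\|\lambda x\|=q^D\|x\|$. On $k^r\setminus\{0\}$ the function $|F(x)|/\|x\|$ is continuous, positive and $\lambda$-invariant. It therefore takes all its values on the compact set $1\leq\|x\|\leq q^D$, and has a minimum $c>0$. A monomial of $P-F$ in $T_i$ has degree at most $d_i/p$, so $|P(x)-F(x)|=O(\|x\|^{1/p})$ as $\|x\|\to\infty$. By the ultrametric inequality, $|P(x)|=|F(x)|\geq c\|x\|$ when $\|x\|$ is large. This gives both assertions.
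\end{proof}

\begin{lemma}
\label{lemma:count}
The group $k/\im P$ is finite if and only if $\sum_i 1/d_i=1$.
\end{lemma}

\begin{proof}
Let $B_n=t^{-nD}\F_q[[t]]$. Let $L_n=P^{-1}(B_n)\subset k^r$, and let $C_n$ be the image of $B_n$ in $k/\im P$. The subgroup $L_n$ is open, and it is compact by Lemma~\ref{lemma:proper}. The group $C_n$ is finite, because $B_n$ is compact and $\im P$ is open. Since $B_{n+1}\cap(B_n+\im P)=B_n+P(L_{n+1})$, we have an exact sequence
\[0\longrightarrow L_{n+1}/L_n\stackrel{P}{\longrightarrow}B_{n+1}/B_n\longrightarrow C_{n+1}/C_n\longrightarrow 0.\]
Its middle term has order $q^D$.

For all large $n$, the ball $B_n$ contains $P(K)$ and $F(K)$, and so $L_n=F^{-1}(B_n)$ by Lemma~\ref{lemma:proper}. Then \eqref{eq:homogeneous} gives $L_{n+1}=\lambda L_n$. Comparing Haar measures, we find $[L_{n+1}:L_n]=q^s$. Hence
\begin{equation}
\label{eq:growth}
[C_{n+1}:C_n]=q^{D-s}\qquad\text{for all large }n.
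\end{equation}
As $k/\im P$ is the increasing union of the finite groups $C_n$, it is finite exactly when $s=D$.
\end{proof}

\begin{definition}
\label{def:Rosenlicht}
A unipotent group is of \emph{Rosenlicht type} if it is $k$-isomorphic to the kernel of a reduced separable $p$-polynomial whose degrees $d_1,\ldots,d_r$ in the individual variables satisfy $\sum_i1/d_i=1$.
\end{definition}

\begin{remark}
This is \cite[Definition 5]{T1}. If $D=p^M$ and $r_j$ of the variables have degree $p^{M+1-j}$, then $s=D$ is the equation $r_1+pr_2+\cdots+p^{M-1}r_M=p^M$ used there. A degree $d_i=1$ is possible only for $P=c_1T_1$. This gives the trivial group, which has to count as being of Rosenlicht type in the statement of the main theorem.
\end{remark}

The link with algebraic groups is the following result of Tits, valid over any infinite field of characteristic $p$ (see \cite[Proposition B.1.13 and Lemma B.1.7]{CGP} or \cite[Chapter V, 6.3]{Oe}).
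\begin{enumerate}
\item[(T1)] A commutative wound unipotent group killed by $p$, connected or not, is isomorphic to the kernel of a reduced separable $p$-polynomial.
\end{enumerate}

\begin{corollary}
\label{cor:commutative}
Let $G$ be a commutative wound unipotent group killed by $p$.
\begin{enumerate}
\item[(a)] The group $G(k)$ is compact.
\item[(b)] The group $\HH^1(k,G)$ is finite if and only if $G$ is of Rosenlicht type.
\item[(c)] If $G$ is finite and non-trivial, then $\HH^1(k,G)$ is infinite.
\end{enumerate}
\end{corollary}

\begin{proof}
By (T1) there is an exact sequence $0\to G\to\G_a^r\stackrel{P}{\to}\G_a\to0$ with $P$ reduced and separable. For any such sequence, $G(k)=P^{-1}(0)$, and $\HH^1(k,G)\simeq k/\im P$ because $\HH^1(k,\G_a)=0$. So (a) follows from Lemma~\ref{lemma:proper} and (b) from Lemma~\ref{lemma:count}. In (c) we have $r=1$ and $d_1=\#G(k_s)>1$, and Lemma~\ref{lemma:count} applies again.
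\end{proof}

\section{Main theorem}
Let $G$ be a connected unipotent group. The statement of the theorem involves two more results of Tits, which hold over every field of characteristic $p$ (see \cite[Proposition B.3.2 and Theorem B.3.4]{CGP}).
\begin{enumerate}
\item[(T2)] There is a largest split subgroup $G_s$ of $G$. It is normal, $G/G_s$ is wound, and $G_s$ is compatible with separable extension of the ground field.
\item[(T3)] There is a largest connected central subgroup $\kappa(G)$ of $G$ killed by $p$, called the \emph{cckp-kernel}. It is non-trivial if $G$ is non-trivial. If $G$ is wound, then so are $\kappa(G)$ and $G/\kappa(G)$.
\end{enumerate}
The \emph{cckp-kernel series} is defined by $\kappa^1(G)=\kappa(G)$ and $\kappa^{i+1}(G)=\kappa^i(G/\kappa(G))$.

We also recall that the absolute Galois group of a field of characteristic $p$ has $p$-cohomological dimension at most $1$. Thus every profinite extension of $\Gamma$ by a finite $p$-group splits \cite[II.2.2, Proposition 3, and I.3.4, Proposition 16]{Se1}.

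\begin{lemma}
\label{lemma:lift}
Let $N$ be a normal subgroup of a unipotent group $G$, not necessarily connected. The map $\HH^1(k,G)\to\HH^1(k,G/N)$ is surjective. It is bijective if $N$ is split.
\end{lemma}

\begin{proof}
The map $\pi\colon G(k_s)\to(G/N)(k_s)$ is onto, since $N$ is smooth. Given a cocycle $(a_\sigma)$ in $(G/N)(k_s)$, lift its finitely many values to $G(k_s)$. Let $E$ be the subgroup generated by these lifts and their finitely many Galois conjugates. It is finitely generated, nilpotent and killed by a power of $p$, so it is a finite $p$-group. By the cocycle identity,
\[\{(e,\sigma)\in E\rtimes\Gamma\mid \pi(e)=a_\sigma\}\]
is a closed subgroup of $E\rtimes\Gamma$. It is an extension of $\Gamma$ by $E\cap N(k_s)$, so it has a continuous homomorphic section $\sigma\mapsto(b_\sigma,\sigma)$. Then $(b_\sigma)$ is a cocycle lifting $(a_\sigma)$.

The fibre through the class of $b$ is a quotient of $\HH^1(k,{}_bN)$, where ${}_bN$ is the twist of $N$ by $b$ \cite[I.5.5, Corollary 2]{Se1}. If $N$ is split, then ${}_bN$ is split over $k_s$, hence over $k$ by (T2). Since $\HH^1(k,\G_a)=0$, the set $\HH^1(k,{}_bN)$ is then a point.
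\end{proof}

\begin{proposition}
\label{prop:wound}
Let $G$ be a connected wound unipotent group. Then $G(k)$ is compact, and $\HH^1(k,G)$ is finite if and only if every $\kappa^i(G)$ is of Rosenlicht type.
\end{proposition}

\begin{proof}
We use induction on $\dim G$, the case $G=1$ being clear. Let $Z=\kappa(G)$ and $Q=G/Z$. By (T3), Corollary~\ref{cor:commutative} applies to $Z$ and the induction hypothesis applies to $Q$.

The map $\pi\colon G(k)\to Q(k)$ is open, because $Z$ is smooth. Its image is thus an open subgroup of the compact group $Q(k)$, so it is compact and of finite index. Therefore $G(k)/Z(k)\simeq\pi(G(k))$ is compact. As $Z(k)$ is compact, so is $G(k)$.

Since $Z$ is central, the group $\HH^1(k,Z)$ acts on $\HH^1(k,G)$, and the orbits are the non-empty fibres of $\HH^1(k,G)\to\HH^1(k,Q)$ \cite[I.5.7, Proposition 42]{Se1}. By Lemma~\ref{lemma:lift}, the set of orbits is $\HH^1(k,Q)$. The stabilizer of the trivial class is the kernel of $\HH^1(k,Z)\to\HH^1(k,G)$. This kernel is in bijection with the set of cosets of $\pi(G(k))$ in $Q(k)$ \cite[I.5.4, Corollary 1]{Se1}, so it is finite. It follows that $\HH^1(k,G)$ is finite if and only if both $\HH^1(k,Z)$ and $\HH^1(k,Q)$ are finite. Corollary~\ref{cor:commutative}(b) and the induction hypothesis complete the proof.
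\end{proof}

\begin{theorem}[T\^an]
\label{theorem:main}
For a smooth unipotent group $G$ over a local field $k$ of characteristic $p>0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\HH^1(k,G)$ is finite;
\item[(ii)] $G$ is connected, and $\kappa^i(G/G_s)$ is of Rosenlicht type for every $i\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $G$ is not connected. Then $(G/G^0)(k_s)$ is a non-trivial finite $p$-group. Its Frattini subgroup is $\Gamma$-stable, with non-trivial elementary abelian quotient. So $G$ has a non-trivial finite \'etale quotient $A$ which is commutative and killed by $p$. Being finite, $A$ is wound, and $\HH^1(k,A)$ is infinite by Corollary~\ref{cor:commutative}(c). By Lemma~\ref{lemma:lift}, so is $\HH^1(k,G)$.

If $G$ is connected, then $\HH^1(k,G)\simeq\HH^1(k,G/G_s)$ by Lemma~\ref{lemma:lift}, and we apply Proposition~\ref{prop:wound} to the wound group $G/G_s$.
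\end{proof}

\begin{remarks}
(1) For the group $y^p=x+tx^p$ of the Introduction, $\sum1/d_i=2/p$. Its cohomology is therefore finite for $p=2$ and infinite otherwise. For Serre's group $y^2+y+tx^4=0$ in characteristic $2$ \cite[Chapter III, \S2, Exercise 3]{Se1}, the sum is $3/4$, and the cohomology is infinite.

(2) Formula \eqref{eq:growth} also measures the failure of finiteness. It shows that $s\leq D$, and that for large $n$ the number of classes in $\HH^1(k,\ker P)$ represented by a series with a pole of order at most $nD$ is exactly a constant times $q^{n(D-s)}$.

(3) The contribution of this note is the proof of Lemma~\ref{lemma:count}, whose statement is \cite[Lemma 4]{T1}. Together with Lemma~\ref{lemma:proper}, it replaces Lemmas 1--4 of \cite{T1}, the normal form and the approximation theorem of \cite{DK}, and Propositions 4.5 and 4.7 of \cite{TT}.

The other steps have precedents. The idea that the principal part controls $P$ far from the origin appears, in the form of valuation estimates, in \cite[Lemma 4.4.1]{TT} and \cite[Lemma 1]{T1}. The compactness of $G(k)$ for wound $G$ is due to Oesterl\'e \cite[Chapter VI, \S1]{Oe}. The two parts of Lemma~\ref{lemma:lift} are found in \cite[Chapter IV, 2.2]{Oe} and \cite[Lemma 7.3]{GM}, and we have proved them by standard arguments. The use of compactness to bound the kernel of $\HH^1(k,Z)\to\HH^1(k,G)$ is from \cite[Proposition 9]{T1}; here the openness of $\pi$ takes the place of a topology on $\HH^1$ and the continuity of the connecting map. The passage to the Frattini quotient is used for a similar purpose in \cite{T2}.

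(4) The image of $F$ has dimension $s$ over $\F_q((t^D))$, while $k$ has dimension $D$. So the condition in Definition~\ref{def:Rosenlicht} says that $F\colon k^r\to k$ is surjective. Rosengarten \cite{Ro} calls such a principal part \emph{universal}, and uses this property in his theory of permawound groups over general imperfect fields. That theory is not used above.
\end{remarks}

\begin{thebibliography}{CGP}
\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[DK]{DK} L. van den Dries and F.-V. Kuhlmann, \emph{Images of additive polynomials in $\F_q((t))$ have the optimal approximation property}, Canad. Math. Bull. \textbf{45} (2002), 71--79.

\bibitem[GM]{GM} P. Gille and L. Moret-Bailly, \emph{Actions alg\'ebriques de groupes arithm\'etiques}, in: Torsors, \'etale homotopy and applications to rational points, London Math. Soc. Lecture Note Ser. \textbf{405}, Cambridge University Press, 2013, 231--249.

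\bibitem[Oe]{Oe} J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. \textbf{78} (1984), 13--88.

\bibitem[Ro]{Ro} Z. Rosengarten, \emph{Permawound unipotent groups}, arXiv:2303.15605.

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Lie algebras and Lie groups}, 2nd ed., Lecture Notes in Math. \textbf{1500}, Springer, 1992.

\bibitem[T1]{T1} Nguyen Duy T\^an, \emph{On Galois cohomology of unipotent algebraic groups over local fields}, J. Algebra \textbf{344} (2011), 47--59; arXiv:0906.3702.

\bibitem[T2]{T2} Nguyen Duy T\^an, \emph{Special unipotent groups are split}, arXiv:1807.11564.

\bibitem[TT]{TT} Nguyen Quoc Thang and Nguyen Duy T\^an, \emph{On the Galois and flat cohomology of unipotent algebraic groups over local and global function fields, I}, J. Algebra \textbf{319} (2008), 4288--4324.
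\end{thebibliography}

\end{document}
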